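# How much can reshuffling cost? Subspace correction and the sharp noncommutative AM–GM inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized subspace correction is usually analyzed with independently sampled subspaces, but it is usually run with a fresh random permutation in each sweep. We compare the two on every individual linear problem. If independent sampling needs $\tau$ sweeps per factor $e$ of mean-square error, then reshuffling needs at most $\min\{\tau+2,\ \tau/\ln 2\}$, and it can need more than $\tau$. This proves the Kim–Lee–Yun conjecture to first order in the inverse condition number. The proof gives two corrected forms of the false Recht–Ré inequality for positive contractions: it holds to first order in the spectral gap, and it holds with its right side raised to the optimal power $\ln 2$. Our examples also disprove Duchi's version of that conjecture.

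## 1. Introduction

### Setting

Consider a positive definite quadratic energy on a $d$-dimensional space $V=V_1+\dots+V_n$, $n\ge2$, equipped with the energy inner product. The subspaces may overlap arbitrarily. A correction in $V_j$ multiplies the error by a self-adjoint operator
$$A_j=I-P_j,\qquad 0\preceq A_j\preceq I. \tag{1}$$
For exact local solvers, $P_j$ is the orthogonal projection onto $V_j$. Condition (1) also covers the inexact solvers of Jiang, Park and Xu [1, §4.1] with $\omega\le1$. Gauss–Seidel, Kaczmarz and multiplicative Schwarz methods are special cases.

A *sweep* consists of $n$ corrections. Its indices are either independent and uniform (iid), as in [1, 2], or form a fresh uniformly random permutation (rp). Let $M_K$ be the error propagator after $K$ sweeps. For each rule define
$$\rho=\lim_{K\to\infty}\big(\mathbb E\|M_K\|^2\big)^{1/K},\qquad \tau=1/\ln(1/\rho).$$
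Thus $\tau$ is the true asymptotic number of sweeps per factor $e$ on the given instance. We also write
$$R=\frac1{n!}\sum_{\pi}A_{\pi(n)}\cdots A_{\pi(1)},\qquad \alpha=\Big\|\frac1n\sum_jA_j\Big\|,\qquad \sigma=n(1-\alpha)=\lambda_{\min}\Big(\sum_jP_j\Big).$$

### Best previous results

For coordinate descent, let $\mu$ be the smallest eigenvalue of the Hessian after scaling to unit diagonal.

* A fixed cyclic order can be slower than independent sampling by a factor of order $n^2$ (Sun and Ye [3]). For reshuffling, Sun, Luo and Ye [4] bounded the expected iterate with a loss of order $n$.
* Lee and Wright [5] found the rate $1-2\mu-2\mu/n+O(\mu^2)$ for the Hessian $\mu I+(1-\mu)\mathbf 1\mathbf 1^T$.
* Kim, Lee and Yun [6] proved $\rho_{\rm iid}\ge\max\{(1-1/n)^n,(1-\mu/n)^{2n}\}$. They proved that $\rho_{\rm rp}$ is at most this quantity for a family of Hessians with permutation-invariant structure, and conjectured the same for all Hessians.
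* Li and Sun [7] recently proved the contraction factor $1-\min\{\mu,1/2\}$ for reshuffled coordinate gradient descent on all smooth strongly convex functions. This settles the worst-case order. On ill-conditioned quadratics it leaves open whether reshuffling can take twice as long as independent sampling.

Recht and Ré [8] conjectured that $\|R\|\le\alpha^n$ for positive semidefinite $A_j$. This is false (Lai and Lim [9], De Sa [10]), and De Sa also gave stochastic gradient examples where reshuffling is slower. The inequality holds when every $A_j$ is within $c/\sqrt n$ of the identity (Liu [12], improving Peng [11]). Its analogue for products of $m$ factors holds when $n\ge2\lceil m/2\rceil^2$ (Zhong [13]). These results do not cover a full sweep of projections.

Duchi [14] conjectured the variant with the norm inside the expectation. Israel, Krahmer and Ward [15] proved it for products of up to three factors. To my knowledge the general case has remained open.

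### New results

**Theorem 1.** For every family satisfying (1),
$$\tau_{\rm rp}\le\min\{\tau_{\rm iid}+2,\ \ \tau_{\rm iid}/\ln2\}.$$
There are instances with exact local solvers for which $\tau_{\rm rp}>\tau_{\rm iid}$.

So on slowly converging problems reshuffling loses at most a vanishing fraction of the running time, uniformly in the dimension, the number of subspaces and their overlap.

**Corollary 2.** Coordinate descent on any positive definite quadratic satisfies
$$\rho_{\rm rp}\le1-\frac{2\mu}{1+5\mu}.$$

This is the conjecture of [6] up to an error $O(\mu^2)$ with an absolute constant. The coefficient $2$ is optimal by [5].

Theorem 1 rests on two matrix inequalities.

**Theorem 3 (AM–GM to first order).** Under (1),
$$R\preceq\Big(1-\frac{\sigma}{1+2\sigma}\Big)I.$$

**Theorem 4 (AM–GM with the sharp exponent).** Under (1),
$$\|R\|\le(e/2)^{\sigma}\alpha^n\le\alpha^{\,n\ln2}.$$
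Neither $e/2$ nor $\ln2$ can be improved, even for orthogonal projections.

**Theorem 5 (Duchi's conjecture is false).** There is $c>1$ such that, for infinitely many $m$, some positive semidefinite matrices $D_1,\dots,D_m$ satisfy
$$\frac1{m!}\sum_\pi\|D_{\pi(m)}\cdots D_{\pi(1)}\|\ \ge\ \frac{c^m}{m^m}\sum_{j_1,\dots,j_m}\|D_{j_m}\cdots D_{j_1}\|>0 .$$

Throughout, $|\cdot|$ is the Hilbert space norm of a vector.

## 2. The upper bound in Theorem 4

Assume $\alpha>0$ and fix a unit vector $x$. For $S\subseteq[n]$, let $R_S$ be the average over all orders of the product of the $A_j$, $j\in S$. Each $R_S$ is self-adjoint. Put $F_S(s)=s^{|S|}R_Sx$. Conditioning on the last factor gives
$$F_S'=\sum_{j\in S}A_jF_{S\setminus j}.$$
Generate the permutation by giving the indices independent uniform times in $[0,1]$. Splitting at time $1/2$ gives
$$\langle x,Rx\rangle=\sum_S\langle F_S(\tfrac12),F_{S^c}(\tfrac12)\rangle .$$

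Let $h(s)=\sqrt{s(\alpha-s)}$ for $s\le\alpha/2$, and $h(s)=\alpha/2$ afterwards. Set $g_S=h^{-|S|}F_S$ and $N=\sum_S|g_S|^2$. Then $N(0+)=1$, and by Cauchy–Schwarz
$$|\langle x,Rx\rangle|\le(\alpha/2)^nN(\tfrac12).$$
Differentiating,
$$N'=\frac1h\sum_j\sum_{S\not\ni j}\Big(2\langle g_{S\cup j},A_jg_S\rangle-2h'|g_{S\cup j}|^2\Big).$$

Put $\kappa=\sqrt{1+h'^2}-h'$, so that $\kappa^{-1}=\kappa+2h'$. Since $h'\ge0$ and $0\preceq A_j\preceq I$,
$$2\langle b,A_ja\rangle\le\kappa\langle a,A_ja\rangle+\kappa^{-1}\langle b,A_jb\rangle\le\kappa\big(\langle a,A_ja\rangle+\langle b,A_jb\rangle\big)+2h'|b|^2 .$$
Hence
$$N'\le\frac\kappa h\sum_S\Big\langle g_S,\sum_jA_jg_S\Big\rangle\le n\alpha\frac\kappa hN .$$
The ratio $\kappa/h$ equals $1/(\alpha-s)$ for $s\le\alpha/2$, and $2/\alpha$ afterwards. Therefore $N(\frac12)\le2^{n\alpha}e^{n(1-\alpha)}$, which is the first inequality. The second follows from $1-\alpha\le\ln(1/\alpha)$. ∎

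Optimality is proved in Section 5.

## 3. Proof of Theorem 3

For vector-valued functions on $[0,1]$, let $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ inner product and norm. Write
$$\bar g=\int_0^1g,\qquad \tilde g=g-\bar g,\qquad g^\perp=g-3(1-t)\int_0^1(1-s)g(s)\,ds .$$
Thus $g^\perp$ is the component of $g$ orthogonal to all functions $(1-t)a$ with $a$ constant. We use two classical inequalities:
$$\|F\|\le\frac{\|F'\|}\pi\quad\text{if }F(0)=F(1)=0,\qquad\quad \|\tilde g\|^2\le\frac12\int_0^1t(1-t)|g'|^2. \tag{2}$$
They follow by expansion in sines and in Legendre polynomials, respectively.

Fix a unit vector $x$ and put $G=1-\langle x,Rx\rangle$. We must show $G\ge\sigma(1-2G)$.

### 3.1 An exact differential equation for a sweep

Let $\xi=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}$, so that $\xi^2=0$. Let $\xi_j$ be $\xi$ acting on factor $j$ of $(\mathbb R^2)^{\otimes n}$, whose standard basis we index by subsets $S\subseteq[n]$. Put $\mathcal L=\sum_jP_j\otimes\xi_j$. The $\xi_j$ commute and square to zero, so the $(\emptyset,\emptyset)$ block of $e^{-\mathcal L}$ is
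$$\sum_k\frac{(-1)^k}{k!}\sum_{j_1,\dots,j_k\text{ distinct}}P_{j_1}\cdots P_{j_k}=R .$$
This expansion of $R$ is also the starting point of [12].

Let $f(t)=e^{-t\mathcal L/2}(x\otimes e_\emptyset)$, and let $f_k=(f_S)_{|S|=k}\in X_k:=\bigoplus_{|S|=k}V$. Each $f_k$ is a polynomial in $t$, and $f_k=O(t^k)$. The operator $J=(-1)^{|S|}$ satisfies $\mathcal L^T=J\mathcal LJ$. Consequently
$$\langle x,Rx\rangle=\langle Jf(1),f(1)\rangle=\sum_k(-1)^k|f_k(1)|^2. \tag{3}$$

Let $Z_k=\bigoplus_{|S|=k,\ j\notin S}V$. Define $B_k:Z_k\to X_k$ and $C_{k+1}:Z_k\to X_{k+1}$ by
$$(B_k^Tg)_{S,j}=P_j^{1/2}g_S,\qquad (C_{k+1}^Tg)_{S,j}=P_j^{1/2}g_{S\cup j}.$$
Then $\|C_{k+1}\|^2\le k+1$. Put
$$y_k=B_k^Tf_k,\qquad q_k=C_{k+1}^Tf_{k+1},\qquad u_k=y_k+q_k .$$
The equation $2f'=-\mathcal Lf$ becomes
$$2f_k'=-B_ku_k+C_ku_{k-1}, \tag{4}$$
where terms with indices out of range are zero.

If $q_0$ vanished, $f_0$ would solve $2f_0'=-\sum_jP_jf_0$, the mean dynamics of independent sampling in continuous time. So $q_0$ is the bias caused by reshuffling. We show that dissipation at the levels $k\ge1$ pays for it.

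### 3.2 Energy identities

By (4), $(|f_k|^2)'=-\langle y_k,u_k\rangle+\langle q_{k-1},u_{k-1}\rangle$. Take weights $w_0=1$ and $w_k(t)=O(t^{-k})$. Integrating the derivative of $\sum_kw_k|f_k|^2$ and using (3) gives
$$G=\sum_k\big(w_k(1)-(-1)^k\big)|f_k(1)|^2+\sum_k\int_0^1\ell_k, \tag{5}$$
$$\ell_k=w_k|u_k|^2-(w_k+w_{k+1})\langle u_k,q_k\rangle-w_{k+1}'|f_{k+1}|^2 .$$
Let $w=2/t-1$, and recall that $|q_k|^2\le(k+1)|f_{k+1}|^2$.

The choice $w_k=w^k$ gives $\ell_k\ge\frac12w^k\big(|u_k|^2+|u_k-2q_k/t|^2\big)$. Hence
$$\|u_0\|^2\le2G. \tag{6}$$

From now on we use the weights
$$w_0=w_1=1,\qquad w_2=w,\qquad w_3=\tfrac23w^2,\qquad w_k=w^{k-1}\quad(k\ge4).$$
They give
$$\begin{aligned}
\ell_0&=|y_0|^2-|q_0|^2,\\
\ell_1&=|u_1|^2-\tfrac2t\langle u_1,q_1\rangle+\tfrac2{t^2}|f_2|^2,\\
\ell_2&\ge w\big(|u_2|^2-\tfrac{4+t}{3t}\langle u_2,q_2\rangle+\tfrac8{9t^2}|q_2|^2\big),\\
\ell_3&\ge w^2\big(\tfrac23|u_3|^2-(\tfrac2t-\tfrac13)\langle u_3,q_3\rangle+\tfrac3{2t^2}|q_3|^2\big),\\
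\ell_k&\ge w^{k-1}\big(|u_k|^2-\tfrac2t\langle u_k,q_k\rangle+\tfrac{2k}{(k+1)t^2}|q_k|^2\big)\qquad(k\ge4).
\end{aligned}$$
Checking discriminants shows that $\ell_k\ge0$ for all $k\ge1$. With $c=f_1(1)$ and $Q=\int_0^1(\ell_1+\ell_2)$, identity (5) yields
$$G\ge\|y_0\|^2-\|q_0\|^2+2|c|^2+Q. \tag{7}$$

### 3.3 What the dissipation controls

The quantity $Q$ can be small when $u_1$ is nearly constant and $y_1$ is nearly proportional to $1-t$. The next lemma shows that this is the only degeneracy.

**Lemma 6.** $\ \|\tilde u_1\|\,\|y_1^\perp\|\le\frac73Q$.

*Proof.* The operator $C=C_2/\sqrt2$ is a contraction. Hence
$$\iota g=\big(C^Tg,\ (I-CC^T)^{1/2}g\big)$$
is an isometry from $X_2$ into $Z_1\oplus X_2$. In that space put
$$u=(u_1,0),\qquad \phi=\sqrt2\,\iota f_2,\qquad \varepsilon=u-\phi/t .$$
Then $\ell_1=|\varepsilon|^2$, and the first component of $u-\phi$ is $y_1$. It therefore suffices to find a constant vector $a$ with
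$$\mathcal N:=\tfrac12\|u-a\|^2+\tfrac12\|u-\phi-(1-t)a\|^2\le\tfrac73Q .$$
We choose $a$ one coordinate at a time. In directions orthogonal to $\iota X_2$ we have $\phi=0$. There we take $a=0$, and the contribution to $\mathcal N$ equals the contribution to $\|\varepsilon\|^2$.

For the other directions, take an orthonormal eigenbasis of $B_2B_2^T$. Fix a member $v$ with eigenvalue $\lambda$, and now let $u,\phi,\varepsilon,a,\mathcal N$ refer to the coordinate along $\iota v$.

If $\lambda>0$, let $U$ and $Y$ be the coordinates of $u_2$ and $y_2$ along the unit vector $B_2^Tv/\sqrt\lambda$. By (4),
$$\phi'=u-z,\qquad z:=\sqrt{\lambda/2}\;U,\qquad Y=\sqrt{\lambda/2}\;\phi .$$
Write $U-Y=3t\nu$ and put
$$m=w\big(U^2-(4+t)U\nu+8\nu^2\big).$$
If $\lambda=0$, put $z=m=0$. The vectors $B_2^Tv/\sqrt\lambda$ are orthonormal, so the sum of $m$ over the eigenbasis is at most $\ell_2$. It remains to prove
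$$\mathcal N\le\frac73\int_0^1(\varepsilon^2+m). \tag{8}$$

We use three pointwise bounds:
$$wz\phi\le2m,\qquad \lambda w\phi^2\le4m,\qquad \frac{1-t}tz^2\le\frac\lambda2m. \tag{9}$$
They are trivial for $\lambda=0$. For $\lambda>0$ they follow, in order, from
$$\begin{aligned}
2m/w-UY&=U^2-(8-t)U\nu+16\nu^2\ge0,\\
2m/w-Y^2&=\big(U-(4-2t)\nu\big)^2+t(16-13t)\nu^2\ge0,\\
tm&\ge(2-t)\Big(1-\frac{(4+t)^2}{32}\Big)U^2=\Big(1-t+\frac{6t^2+t^3}{32}\Big)U^2 .
\end{aligned}$$

*Case $\lambda\ge5$.* Take $a=0$. Substituting $\phi'=u-z$ verifies the identity
$$\tfrac12u^2+\tfrac12(u-\phi)^2=\varepsilon^2+t\varepsilon\phi+2\phi^2+(w-t)z\phi+\tfrac12\big((w-t)\phi^2\big)'.$$
The last term integrates to zero. Using $t\varepsilon\phi\le\varepsilon^2+\phi^2/4$, $w\ge t$ and (9),
$$\mathcal N\le\int_0^1\Big[2\varepsilon^2+\Big(2+\frac{t(9/5-2t)}{2-t}\Big)m\Big].$$
The fraction is at most $1/3$, because $6t^2-\frac{32}5t+2>0$. This gives (8).

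*Case $\lambda<5$.* The polynomial $z$ vanishes at $0$. Let $\zeta$ be the polynomial with $t\zeta'=-z$ and $\bar\zeta=0$. Put
$$a=\phi(1)-\zeta(1),\qquad \psi=\phi-t\zeta-ta .$$
Then $\psi(0)=\psi(1)=0$, and
$$\varepsilon=\psi'-\psi/t,\qquad u-a=\psi'+\zeta,\qquad u-\phi-(1-t)a=\psi'-\psi+(1-t)\zeta .$$
Since $\varepsilon^2=\psi'^2-(\psi^2/t)'$, we have $\|\varepsilon\|=\|\psi'\|$. By (2) and (9),
$$\tfrac12\|\psi'\|^2+\tfrac12\|\psi'-\psi\|^2\le\Big(1+\frac1{2\pi^2}\Big)\|\varepsilon\|^2,\qquad \|\zeta\|^2\le\frac\lambda4\int_0^1m .$$
The triangle and Cauchy–Schwarz inequalities now give
$$\mathcal N\le\Big(1+\frac1{2\pi^2}+\frac54\Big)\int_0^1(\varepsilon^2+m).$$
The constant is less than $2.31<7/3$, so (8) holds. ∎

### 3.4 Paying for the bias

The initial condition $f_1(0)=0$ controls the degenerate direction.

**Lemma 7.** $\ \|q_0\|^2\le\|\tilde y_0\|^2+2|c|^2+Q$.

*Proof.* For $h$ with $\bar h=0$, put $F(t)=\int_0^th$ and $\Lambda h=\frac83F-(1-t)h$. Integration by parts gives
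$$\|\Lambda h\|^2=\frac{40}9\|F\|^2+\int_0^1(1-t)^2|h|^2 .$$
Integrating $|F(t)|^2\le(1-t)\int_t^1|h|^2$ gives $2\|F\|^2\le\int_0^1(1-(1-t)^2)|h|^2$. Apply (2) to the remaining $\frac{22}9\|F\|^2$. Since $22/(9\pi^2)<1/4$,
$$\|\Lambda h\|\le\beta\|h\|,\qquad \beta=\sqrt5/2<9/8. \tag{10}$$

Write $f_1=\eta+(1-t)b$ with $\eta=f_1^\perp$. Then $\eta(0)=-b$ and $\|f_1\|^2=\|\eta\|^2+|b|^2/3$. Take $h=f_1'-c$, which has mean zero. Because $\int_0^1(1-t)\eta=0$,
$$(\eta,F)=\|\eta\|^2-(\eta,tc),\qquad (\eta,(1-t)h)=(\eta,(1-t)\eta')=\tfrac12\|\eta\|^2-\tfrac12|b|^2 .$$
Combining these identities,
$$3\|f_1\|^2+\tfrac43\|\eta\|^2=\tfrac{16}3(\eta,tc)+2(\eta,\Lambda h).$$

We estimate the right side. First, $|(\eta,tc)|\le\frac12\|\eta\|\,|c|$, since $t^\perp=(3t-1)/2$ has norm $1/2$. Second, (4) gives $2h=C_1\tilde u_0-B_1\tilde u_1$, and $B_1^T\eta=y_1^\perp$. By (10), $\|C_1\|\le1$ and Lemma 6,
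$$3\|f_1\|^2+\tfrac43\|\eta\|^2\le\|\eta\|\big(\tfrac83|c|+\beta\|\tilde u_0\|\big)+\tfrac73\beta Q .$$
Complete the square in $\|\eta\|$. Using $\|q_0\|\le\|f_1\|$ and $\|\tilde u_0\|\le\|q_0\|+\|\tilde y_0\|$, we obtain
$$\|q_0\|^2\le\tfrac1{16}\big(\tfrac83|c|+\beta\|q_0\|+\beta\|\tilde y_0\|\big)^2+\tfrac78Q .$$
By Cauchy–Schwarz, the squared sum is at most
$$\Big(\frac{256}{63}+10+\frac{10}7\Big)\Big(\tfrac74|c|^2+\tfrac18\|q_0\|^2+\tfrac78\|\tilde y_0\|^2\Big).$$
The first factor is $976/63<16$. Rearranging proves the lemma. ∎

### 3.5 Conclusion

By (7) and Lemma 7,
$$G\ge\|y_0\|^2-\|\tilde y_0\|^2=|\bar y_0|^2=\sum_j\langle\bar f_0,P_j\bar f_0\rangle\ge\sigma|\bar f_0|^2. \tag{11}$$
It remains to show $|\bar f_0|^2\ge1-2G$.

The function $W=\sum_{k\ge1}w_k|f_k|^2$ satisfies $W(0+)=0$, $|q_0|^2\le W$, and
$$W'=\langle q_0,u_0\rangle-\sum_{k\ge1}\ell_k\le\sqrt W\,|u_0| .$$
Hence $|q_0(t)|\le\frac12\int_0^t|u_0|\le\frac12\sqrt t\,\|u_0\|$. By (6), $\|q_0\|^2\le G/4$. Then (7) gives $\|y_0\|^2\le5G/4$.

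Finally, use $2f_0'=-B_0u_0$, integration by parts, (2) and (6):
$$\begin{aligned}
1-|\bar f_0|^2&=\big(1-\|f_0\|^2\big)+\|\tilde f_0\|^2=\big((1-t)y_0,u_0\big)+\tfrac12\Big(\int_0^t\tilde y_0,\ u_0\Big)\\
&\le\Big(1+\frac1{2\pi}\Big)\|y_0\|\,\|u_0\|\le\Big(1+\frac1{2\pi}\Big)\sqrt{\frac52}\;G\le2G .
\end{aligned}$$
With (11), this proves Theorem 3. ∎

## 4. Convergence rates

**Proof of the inequalities in Theorem 1.** As in [6], pass to the operators $\mathcal A_j:X\mapsto A_jXA_j$ on matrices with the Frobenius inner product. They satisfy (1). Let $\mathcal R$ be their symmetrized product and $\bar{\mathcal A}$ their average, and write $\|\bar{\mathcal A}\|=1-\gamma/n$.

The second-moment operator of a sweep is the self-adjoint operator $\mathcal S=\mathcal R$ or $\mathcal S=\bar{\mathcal A}^n$. In both cases
$$\|\mathcal S\|^K=\|\mathbb E\,M_K\otimes M_K\|\le\mathbb E\|M_K\|^2\le\langle I,\mathcal S^KI\rangle\le d\,\lambda_{\max}(\mathcal S^K). \tag{12}$$
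So the limit defining $\rho$ exists and equals $\|\mathcal S\|$. Taking $K$ odd shows that it also equals $\lambda_{\max}(\mathcal S)$. Thus
$$\rho_{\rm rp}=\|\mathcal R\|=\lambda_{\max}(\mathcal R),\qquad \rho_{\rm iid}=(1-\gamma/n)^n .$$

Theorem 4, applied to the $\mathcal A_j$, gives $\rho_{\rm rp}\le\rho_{\rm iid}^{\ln2}$. For the additive bound we may assume $\gamma>0$. Theorem 3 gives
$$\frac1{1-\rho_{\rm rp}}\le\frac1\gamma+2. \tag{13}$$
For $0\le r<1$ we have $\frac1{1-r}-1\le\frac1{\ln(1/r)}\le\frac1{1-r}-\frac12$. Taking $r=\rho_{\rm rp}$ and $r=1-\gamma/n$ gives
$$\tau_{\rm rp}\le\frac1\gamma+\frac32,\qquad \tau_{\rm iid}\ge\frac1\gamma-\frac1n .$$
Since $n\ge2$, the bound follows. ∎

Note that (12) also gives the finite-time estimate $\mathbb E\|M_K\|^2\le d\rho^K$.

**Proof of Corollary 2.** Let $H$ be the unit-diagonal Hessian, and place the minimizer at $0$. We use the standard Lyapunov function for independent sampling (cf. [16]). The step $x^+=x-(Hx)_je_j$ changes $x^T(I+H)x$ by $-2x_j(Hx)_j$. The average of this change over $j$ is
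$$-\frac2nx^THx\le-\frac{2\mu}{n(1+\mu)}\,x^T(I+H)x .$$
Hence $\gamma\ge2\mu/(1+\mu)$, and (13) applies. ∎

The comparison also governs the asymptotic rate of nonlinear subspace correction.

**Corollary 8.** Let $E\in C^2(V)$ be strongly convex, with minimizer $u^*$. Let $u_K$ be the iterate after $K$ reshuffled sweeps of exact minimization over the $V_j$. Then
$$\limsup_{K\to\infty}\big(\mathbb E[E(u_K)-E(u^*)]\big)^{1/K}\le\rho_{\rm rp},$$
where $\rho_{\rm rp}$ is the rate for the quadratic with Hessian $E''(u^*)$.

*Proof.* By the implicit function theorem, correction $j$ is a $C^1$ map fixing $u^*$, with derivative $A_j$ there. Every sweep strictly decreases $E$ away from $u^*$. By compactness, $u_K\to u^*$ uniformly over all sequences of permutations.

For $r>\rho_{\rm rp}$, the matrix $X=\sum_{k\ge0}r^{-k}\mathcal R^k(I)$ satisfies $X\succeq I$ and $\mathcal R(X)\preceq rX$. Therefore
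$$\mathbb E|u_{K+1}-u^*|_X^2\le(r+o(1))\,\mathbb E|u_K-u^*|_X^2 .$$
Near $u^*$ the energy error is comparable to $|u-u^*|_X^2$. Let $r\downarrow\rho_{\rm rp}$. ∎

Theorem 3 also applies to any Gibbs sampler on a finite product space, whose updates are orthogonal projections on the mean-zero functions. If the random scan has spectral gap $g$ per update, then the randomly permuted scan has inverse spectral gap at most $1/(ng)+2$ per sweep.

## 5. Sharpness, and slower reshuffling

In $\mathbb R^N$, put
$$\omega=N^{-1/2}\mathbf 1,\qquad \Pi_j=I-e_je_j^T,\qquad \Theta=2\omega\omega^T-I .$$
The reflection $\Theta$ is the inversion about the mean familiar from Grover's search algorithm. Apply a fraction $a$ of the $\Pi_j$ to $\omega$, then $\Theta$, then a disjoint fraction $b$ of the $\Pi_j$. The inner product of the result with $\omega$ is
$$(1-a)(1-b)+ab. \tag{14}$$

On $(\mathbb R^N)^{\otimes p}$, take the following $n=pN+1$ orthogonal projections:

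* each $\Pi_j$, acting on one tensor factor at a time;
* the projection $A_0=\frac12(I+\Theta^{\otimes p})$.

Let $x=\omega^{\otimes p}$. Generate the permutation by independent uniform times. Given the time $s$ of $A_0$, the tensor factors are independent.

**Optimality in Theorem 4.** Since $\sum_j(I-\Pi_j)=I$ and $A_0x=x$, we have $\sigma=p$, and so $\alpha^n\le e^{-p}$.

The term $I/2$ of $A_0$ contributes nothing to $R$, because $\prod_j\Pi_j=0$. For the other term, (14) holds with $b=1-a$ and has expectation $2s(1-s)(1-1/N)$. Hence
$$\langle x,Rx\rangle=\frac12\int_0^1\big[2s(1-s)(1-1/N)\big]^pds,\qquad \lim_{p\to\infty}\langle x,Rx\rangle^{1/p}=\frac{1-1/N}2 .$$
Taking $N$ large rules out every base smaller than $e/2$ and every exponent larger than $\ln2$. ∎

**The last assertion of Theorem 1.** Add $p$ more projections, namely $\omega\omega^T$ acting on one factor at a time. Now $n=p(N+1)+1$.

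*Independent sampling.* The projections belonging to one factor contribute to $\sum_j(I-\mathcal A_j)$ the operator
$$X\mapsto3X-\operatorname{diag}(X)-\langle\omega\omega^T,X\rangle\,\omega\omega^T$$
on that factor. The two subtracted maps are orthogonal projections whose product has norm $N^{-1/2}$. Their sum therefore has norm at most $1+N^{-1/2}$. The contribution of $A_0$ is positive semidefinite, so
$$\gamma\ge p(2-N^{-1/2}),\qquad \sqrt{\rho_{\rm iid}}\le\exp\big(-p(1-\tfrac12N^{-1/2})\big).$$

*Reshuffling.* Put $r=\langle x,Rx\rangle$. By Jensen's inequality,
$$\rho_{\rm rp}\ge\langle xx^T,\mathcal R(xx^T)\rangle=\mathbb E\langle x,M_1x\rangle^2\ge r^2 .$$
For a single factor started at $\omega$, let $g_N(s)$ be the expected final inner product with $\omega$ when $\Theta$ is applied at time $s$. It is a polynomial in $s$. For even $p$, the term $I/2$ of $A_0$ contributes nonnegatively to $r$. Thus $r\ge\frac12\int_0^1g_N^p$, and $\liminf r^{1/p}\ge g_N(1/2)$ along even $p$.

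Take $s=1/2$, and suppose $\omega\omega^T$ is applied at time $\theta<1/2$. As $N\to\infty$, the steps up to time $\theta$ multiply $\omega$ by $1-\theta$. The remaining steps contribute (14) with $b=1/2$, which equals $1/2$. The case $\theta>1/2$ is symmetric. By bounded convergence,
$$\lim_{N\to\infty}g_N(1/2)=2\int_0^{1/2}\frac{1-\theta}2\,d\theta=\frac38>\frac1e .$$

Fix $N$ large. Then there is $\delta>0$ such that, for all large even $p$,
$$\sqrt{\rho_{\rm rp}}\ge r\ge e^{\delta n}\sqrt{\rho_{\rm iid}}. \tag{15}$$
In particular, $\tau_{\rm rp}>\tau_{\rm iid}$. ∎

## 6. Proof of Theorem 5

By (15), we can fix projections $A_1,\dots,A_n$ on a space $V$ of dimension $d$, and a unit vector $x$, such that
$$r=\langle x,Rx\rangle>32\,n\sqrt{\rho_{\rm iid}} .$$
Put $b=n\|\bar{\mathcal A}\|^{1/2}$, so that $b^n=n^n\sqrt{\rho_{\rm iid}}$. Write $A_{\mathbf j}$ for the product along a word $\mathbf j\in[n]^k$. By Cauchy–Schwarz and the second-moment formulas used above,
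$$\sum_{\mathbf j\in[n]^k}|\langle x,A_{\mathbf j}x\rangle|\le b^k,\qquad \sum_{\mathbf j\in[n]^k}\|A_{\mathbf j}\|\le\sqrt d\,b^k. \tag{16}$$

We chain many copies of this system so that the factor $\sqrt d$ becomes negligible. Let $\epsilon=b/(4n)$. On $\mathbb R^{L+1}\otimes V$, let $D_1,\dots,D_m$, with $m=L(n+1)$, be the positive semidefinite matrices
$$e_le_l^T\otimes A_j,\qquad \epsilon\,(e_{l-1}+e_l)(e_{l-1}+e_l)^T\otimes xx^T\qquad(1\le l\le L,\ 1\le j\le n).$$
Call the matrices of the second kind *links*.

*Without replacement.* Consider the orders that apply link $1$, then copy $1$ of the $A_j$ in any order, then link $2$, and so on. Their matrix elements from $e_0\otimes x$ to $e_L\otimes x$ sum to $(\epsilon\,n!\,r)^L$. So the sum of the norms over all permutations is at least $(\epsilon\,n!\,r)^L$.

*With replacement.* Expand each link into four terms of the form $\epsilon\,e_{l'}e_l^T\otimes xx^T$. A nonzero term of a product containing $h$ links is specified by four pieces of data:

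* the initial index $l$;
* the positions of the links;
* one of at most four choices at each link;
* the $h+1$ words in the $A_j$ before, between and after the links.

Each interior word contributes a scalar $\langle x,A_{\mathbf j}x\rangle$. By (16), the sum of the norms of all products of length $m$ is at most
$$(L+1)d\sum_h\binom mh(4\epsilon)^hb^{m-h}=(L+1)d\,(b+4\epsilon)^m\le(L+1)d\,(4b^{n+1})^L .$$

The ratio of the two averages in Theorem 5 is therefore at least
$$\frac{m^m}{m!\,(L+1)d}\Big(\frac{n!\,r}{16\,n\,b^n}\Big)^L .$$
As $L\to\infty$, its $L$th root tends to
$$\frac{e^{n+1}n!\,r}{16\,n^{n+1}\sqrt{\rho_{\rm iid}}}>2,$$
where we used $n!\ge(n/e)^n$. The theorem follows with $c=2^{1/(n+1)}$. ∎

The dimension is linear in $m$, while the violation is exponential. So the same matrices refute the conjecture for every unitarily invariant norm.

## 7. What is not proved

Corollary 2 gives the conjecture of [6] to first order only, and its exact form remains open. The example with $\tau_{\rm rp}>\tau_{\rm iid}$ uses overlapping subspaces, so it does not contradict that conjecture. The exponent $\ln2$ is proved optimal in Theorem 4, but I do not claim that the constants $2$ and $1/\ln2$ in Theorem 1 are optimal. For nonquadratic energies, the results concern the asymptotic rate only.
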